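\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\roots}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Isometric immersions between unit spheres]{On isometric immersions between unit spheres with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth isometric immersion of the unit sphere
$\sphere^n$, $n\geq2$, into the unit sphere $\sphere^{2n}$ with flat normal
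bundle is totally geodesic. No assumption is made on the rank of the second
fundamental form.
\end{abstract}

\maketitle

An isometric immersion $f:\sphere^n\to\sphere^{n+p}$ between unit spheres is,
informally, a great sphere that has been bent without being stretched. Small
pieces of a great sphere can be bent in many ways already for $p=1$. Whether
the whole sphere can be bent depends on the codimension.

The study of this question goes back to O'Neill and Stiel~\cite{OS}, who showed
that $f$ is totally geodesic if the codimension is small. Ferus~\cite{Fe}
extended their result to all $p\leq n-1$. For $p=n+1$ there are easy
counterexamples, obtained by restricting to $\sphere^n$ the isometric immersion
$\RR^{n+1}\to\sphere^{2n+1}$ that covers a Clifford torus. The borderline case
$p=n$ is more delicate, because the second fundamental form need no longer have
a kernel. Indeed, Ferus and Pinkall~\cite{FP} constructed isometric immersions
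$\sphere^2\to\sphere^4$ which are not totally geodesic.

The borderline codimension is also the one in which soliton theory enters.
Local isometric immersions of $\sphere^n$ into $\sphere^{2n}$ with \emph{flat
normal bundle} and linearly independent principal normals correspond to
solutions of an integrable system, and they can be produced in abundance,
see~\cite{FPe,Te,BDPT,DT}. It is natural to ask whether any of them closes up
to an immersion of the whole sphere. If the immersed sphere has smaller
curvature than the target, the analogous question has a well known negative
answer, cf.~\cite{Mo,Br}: the principal normals can never degenerate, so there
would be global principal coordinates. For equal curvatures they can
degenerate, a priori along arbitrary closed sets, and we know of no earlier
answer. The purpose of this article is to give one.

Recall that the \emph{index of relative nullity} at a point is the dimension of
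the kernel of the second fundamental form.

\begin{theorem*}
Let $f:\sphere^n\to\sphere^{n+p}$, $n\geq2$, be a $C^\infty$ isometric
immersion between unit spheres, with flat normal bundle.
\begin{itemize}
\item[(a)] If $p\leq n$, then $f$ is totally geodesic.
\item[(b)] If $p$ is arbitrary and $f$ is not totally geodesic, then its index
of relative nullity takes each of the values $0,1,\ldots,n$.
\end{itemize}
\end{theorem*}

The examples in~\cite{FP} show that flatness of the normal bundle cannot be
omitted from~(a). Smoothness is also needed. If $\gamma$ is a closed unit speed
curve of length $2\pi$ in $\sphere^2$, then
$(r\cos\varphi,r\sin\varphi,y)\mapsto(r\gamma(\varphi),y)$ is a Lipschitz map
$\sphere^n\to\sphere^{n+1}$, which is a smooth isometric immersion outside a
great sphere of codimension two. We do not know whether (a) remains true for
$p>n$.

Together with the case of smaller curvature, which also follows from~(b), we
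obtain:

\begin{corollary}\label{C:complete}
Let $M^n$, $n\geq2$, be a complete connected manifold of constant curvature
$c$, with $0<c\leq1$. Then any isometric immersion $M\to\sphere^{2n}$ with flat
normal bundle is an isometry onto a great sphere.
\end{corollary}

Passing to cones, this rules out isolated conical singularities of flat
submanifolds, in contrast with what happens for surfaces in~$\RR^3$:

\begin{corollary}\label{C:cones}
Let $d\geq3$. If the cone over a closed connected $(d-1)$-dimensional
submanifold of the unit sphere of $\RR^{2d-1}$ is flat and has flat normal
bundle, then it is a linear subspace.
\end{corollary}

The closest recent work concerns the Laugwitz conjecture on Minkowski norms
with flat Hessian metric, cf.~\cite{XM}. That conjecture reduces to the
vanishing of commuting Codazzi cubic forms on $\sphere^n$. It was proved by Mao
and Zhou for $n=2$ and by Li and Liu in the real analytic case (see~\cite{LL}
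for both), and in general in~\cite{Rig}. Such cubic forms describe Legendrian
isometric immersions into $\sphere^{2n+1}$, whose normal connection is
determined by the Levi-Civita connection. There is no such relation in our
setting, and those results do not apply to it.

The proof shows that points of relative nullity two must exist, and then that
they cannot exist. Section~\ref{prelim} collects the local theory.
Section~\ref{any} proves existence, in any codimension, by combining a
conservation law with a family of flat connections. Section~\ref{borderline}
proves non-existence for $p=n$, by means of an area preserving flow. The
statements above are deduced in section~\ref{end}.

\section{Preliminaries}\label{prelim}

Throughout, $f$ is as in the Main Theorem. We regard $\sphere^n$ as the unit
sphere of $\RR^{n+1}$, with position vector~$x$. Let $\nu$ be the normal bundle
of $f$ and $\alpha$ its second fundamental form. We write $\nabla$ for both the
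Levi-Civita and the normal connection. For a tangent vector $X$, put
$B_X=\alpha(X,\cdot):T\sphere^n\to\nu$, and let $B_X^*$ be its adjoint. Thus
$X\mapsto B_X^*\xi$ is the shape operator in the direction~$\xi$.

\subsection{Principal triples}\label{triples}
By the Ricci equation, the shape operators at a point commute. Hence there is
an orthonormal tangent basis with $\alpha(e_i,e_j)=\delta_{ij}\eta_i$, and the
Gauss equation says that $\scal{\eta_i,\eta_j}=0$ for $i\neq j$. We call the
number of non-zero $\eta_i$ the \emph{rank} of the point. It is at most $p$,
and the index of relative nullity is $n$ minus the rank. Let $\Lambda$ be the
maximum of all the $|\eta_i|$ over $\sphere^n$, so that
$\|B_X\|\leq\Lambda|X|$.

\begin{defn}
A \emph{principal triple} $(e,\xi,\lambda)$ at a point consists of a unit
tangent vector, a unit normal vector and a positive number such that
\begin{equation}\label{E:triple}
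B_Xe=\theta(X)\,\xi,\qquad B_X^*\xi=\theta(X)\,e\qquad\mbox{for all $X$,}
\end{equation}
where $\theta=\lambda\scal{\cdot,e}$. We also write $h=1/\lambda$.
\end{defn}

The principal triples are exactly the $(\pm e_i,\eta_i/|\eta_i|,|\eta_i|)$ with
$\eta_i\neq0$. Each of them extends uniquely to a smooth field of principal
triples near the given point. Indeed, $\lambda$ is a simple eigenvalue of the
shape operator of~$\xi$. After extending $\xi$ to any local normal field, the
corresponding unit eigenvector extends smoothly, and it is an eigenvector of
all shape operators because they commute.

Let $P_k$ be the set of points of $\sphere^n$ together with an ordered list of
$k$ principal triples $(e_i,\xi_i,\lambda_i)$ with orthogonal $e_i$. By the
above, $P_k$ is a manifold and the projection $\pi:P_k\to\sphere^n$ is a local
diffeomorphism. We use $\pi$ to pull back all structures to~$P_k$. Since
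\eqref{E:triple} is a closed condition and $\lambda_i\leq\Lambda$, \emph{a
subset of $P_k$ on which all the $h_i$ are bounded is relatively compact}.

\subsection{Structure equations}
Given a field of principal triples, let $b$ be the component of the gradient of
$h$ orthogonal to $e$, and put
\[
c=-h\nabla_e\xi,\qquad a=hx+b\in\RR^{n+1}.
\]
Note that $c\perp\xi$ and $\scal{a,x}=h$. Part~(b) of the next lemma is a
conservation law of the kind familiar for the integrable systems
in~\cite{Te}, written so that it involves only one principal triple.

\begin{lem}\label{L:structure}
\begin{itemize}
\item[(a)] The form $\theta$ is closed, and
\[
\nabla_Xe=B_X^*c-\theta(X)\,b,\qquad \nabla_X\xi=B_Xb-\theta(X)\,c.
\]
\item[(b)] The $1$-form $\sigma(X)=(h^2+|b|^2+|c|^2)\,\theta(X)-2\scal{B_Xb,c}$
is closed.
\item[(c)] At each point, the differentials of the $\RR^{n+1}$-valued maps $e$
and $a$ vanish on the kernel of~$\alpha$.
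\end{itemize}
\end{lem}

\begin{proof}
(a) Differentiating \eqref{E:triple} and using the Codazzi equation, we get
\begin{align*}
B_Y\nabla_Xe-B_X\nabla_Ye&=d\theta(X,Y)\,\xi+\theta(Y)\nabla_X\xi-\theta(X)\nabla_Y\xi,\\
B_Y^*\nabla_X\xi-B_X^*\nabla_Y\xi&=d\theta(X,Y)\,e+\theta(Y)\nabla_Xe-\theta(X)\nabla_Ye.
\end{align*}
The $\xi$-component of the first equation is $d\theta=0$. For $Y\perp e$, the
identity $d\theta(Y,e)=0$ gives $\scal{\nabla_ee,Y}=Y(\lambda)/\lambda$, that
is, $\nabla_ee=-\lambda b$. Since $B_e$ vanishes on $e^\perp$ and $B_e^*$
vanishes on $\xi^\perp$, the two formulas hold for $X=e$. Putting $X=e$ and
$Y\perp e$ in the equations above yields $\nabla_Y\xi=B_Yb$ and
$\nabla_Ye=B_Y^*c$.

(b) Differentiate the formulas in~(a). As the sphere has curvature one and
$\nu$ is flat,
\begin{align}
h\big(\theta(Y)X-\theta(X)Y\big)&=B_Y^*\nabla_Xc-B_X^*\nabla_Yc-\theta(Y)\nabla_Xb+\theta(X)\nabla_Yb,\label{E:gauss}\\
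0&=B_Y\nabla_Xb-B_X\nabla_Yb-\theta(Y)\nabla_Xc+\theta(X)\nabla_Yc.\notag
\end{align}
Take the inner product of the first equation with $b$, of the second with $c$,
and add. For $\mu(X)=\scal{B_Xb,c}$, the result is
$d\mu=\frac12\,d(h^2+|b|^2+|c|^2)\wedge\theta$, because
$\scal{\cdot,b}\wedge\theta=dh\wedge\theta$. Hence $d\sigma=0$.

(c) Let $v\in\ker\alpha$. Then $B_v=0$ and $v\perp e$, so $\nabla_ve=0$ and
$\nabla_v\xi=0$, and in particular $de(v)=0$. Moreover,
$B_e^*\nabla_vc=\lambda\scal{\nabla_vc,\xi}e=-\lambda\scal{c,\nabla_v\xi}e=0$.
Now \eqref{E:gauss} with $X=v$, $Y=e$ gives $\nabla_vb=-hv$. Therefore
$da(v)=v(h)x+hv+\nabla_vb-\scal{v,b}x=0$.
\end{proof}

The sign of $\lambda$ played no role, so the lemma also holds if
\eqref{E:triple} is satisfied with $\lambda<0$.

On $P_k$ we use subscripts for the objects attached to the $k$ triples. For
$i\neq j$, part~(a) gives
$\scal{\nabla e_i,e_j}=\scal{c_i,\xi_j}\,\theta_j-\scal{b_i,e_j}\,\theta_i$.
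This is skew-symmetric in $i,j$, so
\begin{equation}\label{E:gamma}
\gamma_{ij}:=e_i(h_j)=\scal{b_j,e_i}=\scal{c_i,\xi_j}.
\end{equation}

\begin{lem}\label{L:commute}
The vector fields $\partial_i=h_ie_i$ on $P_k$ commute, and their flows
preserve the set of points of rank~$k$.
\end{lem}

\begin{proof}
For $i\neq j$, the vector $\nabla_{e_i}e_j=B_{e_i}^*c_j$ is a multiple of
$e_i$. Hence $[\partial_i,\partial_j]$ lies in the span of the $\partial_l$. It
vanishes because the dual forms $\theta_l$ are closed.

Suppose that a compact integral curve of $\partial_i$ contains a point of rank
greater than $k$. Choosing a further principal triple there, we lift the curve
locally to an integral curve of $\partial_i$ in $P_{k+1}$. By \eqref{E:gamma},
$|\partial_ih_{k+1}|\leq h_i|c_i|$, which is bounded along the original curve.
So the lift stays in a compact set and exists along the whole curve. Thus every
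point of the curve has rank greater than~$k$.
\end{proof}

\subsection{A family of flat connections}
Scaling $\alpha$ by a constant preserves the equations of Gauss, Codazzi and
Ricci. This is the spectral parameter of the local theory,
cf.~\cite{FPe,Te}. We use its imaginary values to get a global bound.

\begin{lem}\label{L:bound}
If an integral curve of the vector field $he$ on $P_1$ is defined on $[0,T]$,
then $T\leq2\pi\Lambda$.
\end{lem}

\begin{proof}
Extend $B_X$ to $\RR^{n+1}=\RR x\oplus T_x\sphere^n$ by $B_Xx=0$. On the bundle
$\RR^{n+1}\oplus\nu$ over $\sphere^n$, let $D$ be the sum of the trivial and
the normal connection, and put $S_X(u,\zeta)=(B_X^*\zeta,B_Xu)$. The connection
$D$ is flat and metric. The Codazzi equation and the symmetry of $\alpha$ give
$d^DS=0$. Also $[S_X,S_Y]=0$, as one sees in a basis diagonalizing~$\alpha$.
Therefore $D-sS$ is flat for every $s>0$.

Since $\sphere^n$ is simply connected, every non-zero vector extends to a
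global parallel section $y$ of $D-sS$. It satisfies
$|d\log|y||\leq s\Lambda$, and so
\begin{equation}\label{E:harnack}
\max|y|\leq e^{\pi s\Lambda}\min|y|.
\end{equation}

Along the given curve we have $y'=sSy$, where primes denote $D$-derivatives and
$S(u,\zeta)=(\scal{\zeta,\xi}e,\scal{u,e}\xi)$. The unit vector
$z=(e,\xi)/\sqrt2$ satisfies $Sz=z$, and $-1\leq S\leq0$ on $z^\perp$. Choose
$y$ with $y(0)=z(0)$. Put $g=\scal{y,z}/|y|$ and $Q=\scal{Sy,y}/|y|^2$, so that
$2g^2-1\leq Q\leq g^2$. As long as $g\geq0$,
\[
g'=sg(1-Q)+\scal{y,z'}/|y|\geq sg(1-g^2)-\max_{[0,T]}|z'|.
\]
For $s$ large, the right hand side is positive when $g=\sqrt3/2$. Hence
$g\geq\sqrt3/2$ on $[0,T]$, and $(\log|y|)'=sQ\geq s/2$. Comparison with
\eqref{E:harnack} gives $T/2\leq\pi\Lambda$.
\end{proof}

\section{The case of arbitrary codimension}\label{any}

In this section we show that all ranks occur, unless $f$ is totally geodesic.

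\subsection{Points of maximal rank}
We start with a version of the classical argument on the relative nullity
foliation, cf.~\cite{OS,Fe}.

\begin{prop}\label{P:top}
If $f$ is not totally geodesic, then there is a point of rank~$n$.
\end{prop}

\begin{proof}
Suppose the maximal rank is $k$, with $0<k<n$. On $P_k$, the kernel of $\alpha$
is the common kernel of the closed forms $\theta_1,\ldots,\theta_k$, so it is
tangent to a foliation. Let $L$ be a leaf. By Lemma~\ref{L:structure}(c), the
vectors $e_i$ and $a_i$ are constant on~$L$. Thus $\pi$ maps $L$ by a local
isometry into the great sphere $\Sigma$ orthogonal to the $e_i$, which has
dimension $n-k\geq1$. Since $h_i=\scal{a_i,x}\leq|a_i|$, the leaf is relatively
compact in $P_k$, and hence complete. Therefore $\pi(L)=\Sigma$. But then the
linear function $\scal{a_1,\cdot}$ is positive on all of $\Sigma$, which is
absurd.
\end{proof}

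\subsection{Principal charts}
Let $O\subset\RR^k$ be open and convex. We call $F:O\to P_k$ a \emph{principal
chart} if $\partial F/\partial t_i=\partial_i$ for all~$i$, and we regard
functions on $P_k$ as functions on $O$ by means of~$F$. A point
$t^*\in\partial O$ is \emph{regular} if there is a principal chart on a ball
around $t^*$ that agrees with $F$ where both are defined.

\begin{rmk}\label{R:regular}
If $F(t^j)$ stays in a compact subset of $P_k$ for some sequence $t^j\to t^*$,
then $t^*$ is regular. In fact, by Lemma~\ref{L:commute}, each point of a
compact set is the center of a principal chart on a ball of fixed radius. Such
a chart centered at $F(t^j)$ agrees with $F$ on their convex common domain, and
for large $j$ its domain contains~$t^*$.
\end{rmk}

Consider the matrix $H_{ij}=\sigma_i(\partial_j)$. By \eqref{E:gamma},
\[
H_{ii}=h_i^2+|b_i|^2+|c_i|^2\geq h_i^2+\sum_{j\neq i}(\gamma_{ji}^2+\gamma_{ij}^2),
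\qquad H_{ij}=-2\gamma_{ij}\gamma_{ji}\quad(i\neq j).
\]
So $H$ is symmetric and $H_{ii}-\sum_{j\neq i}|H_{ij}|\geq h_i^2$. Let $\eps_i$
be the standard basis of $\RR^k$, and let $\roots$ be the finite set of vectors
$\eps_i$ and $\eps_i\pm\eps_j$, $i<j$. At each point we can then write
\[
H(v,w)=\sum_{q\in\roots}m_q\scal{q,v}\scal{q,w},\qquad
m_q\geq0,\quad m_{\eps_i}\geq h_i^2,
\]
namely with $m_{\eps_i\pm\eps_j}=\max(\pm H_{ij},0)$.

By Lemma~\ref{L:structure}(b), there are functions $u_i$ on $O$ with
$du_i=F^*\sigma_i$. For $w\in\RR^k$ put $u_w=\sum w_iu_i$, so that
$du_w(v)=H(v,w)$. We will use the two inequalities
\begin{gather}
du_w(w)\geq\sum_iw_i^2h_i^2,\label{E:energy}\\
|\partial_jh_i|=h_j|\gamma_{ji}|\leq H_{jj}=\partial_ju_j\qquad(i\neq j).\label{E:transport}
\end{gather}
Call $v,w\in\RR^k$ \emph{compatible} if $\scal{q,v}\scal{q,w}\geq0$ for all
$q\in\roots$. In this case $u_w$ is non-decreasing in the direction~$v$.

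\begin{lem}\label{L:monotone}
Suppose that $\partial O$ is smooth near $t^*$, with outer normal $N$ at~$t^*$.
If there are vectors $v_\pm$ compatible with $w$ such that
$\scal{v_-,N}<0<\scal{v_+,N}$, then $u_w$ is bounded near~$t^*$.
\end{lem}

\begin{proof}
Fix $\delta>0$ such that $t^*+\delta v_-$ and $t^*-\delta v_+$ lie in $O$. For
$t\in O$ near $t^*$, convexity of $O$ gives
$u_w(t-\delta v_+)\leq u_w(t)\leq u_w(t+\delta v_-)$. The two outer points stay
in a compact subset of~$O$.
\end{proof}

\subsection{Lowering the rank}
At the boundary of a principal chart, several of the $\lambda_i$ might vanish
simultaneously. We now show that this cannot be the only way in which the rank
drops.

\begin{prop}\label{P:descent}
If there is a point of rank $k\geq1$, then there is a point of rank~$k-1$.
\end{prop}

\begin{proof}
Suppose that no point has rank $k-1$. Let $L\subset P_k$ be the leaf, through a
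point of rank $k$, of the foliation spanned by
$\partial_1,\ldots,\partial_k$. We give $L$ the flat metric $\sum\theta_i^2$.
By Lemma~\ref{L:commute}, all points of $L$ have rank $k$.

If $k-1$ of the functions $h_i$ are bounded along a sequence in $L$, then so is
the remaining one, for otherwise the sequence would accumulate in $\sphere^n$
at a point of rank $k-1$. In view of Remark~\ref{R:regular}, principal charts
with values in $L$ have the following property:
\begin{itemize}
\item[($*$)] a boundary point $t^*$ is regular as soon as $k-1$ of the
functions $h_i$ are bounded along some sequence converging to~$t^*$.
\end{itemize}

For $y\in L$ and a unit vector $N\in\RR^k$, let $T_N(y)\in(0,\infty]$ be the
forward existence time of the integral curve of $\sum N_i\partial_i$ starting
at~$y$. It is lower semicontinuous in $(N,y)$. Put $\rho(y)=\min_NT_N(y)$,
which is finite by Lemma~\ref{L:bound}. The flows define a principal chart
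centered at $y$ on the ball of radius $\rho(y)$, and it follows that $\rho$ is
locally $1$-Lipschitz. If $T_N(y)=\rho(y)$, then $t^*=\rho(y)N$ is not a
regular point of this chart. For $k=1$ this already contradicts ($*$), so we
assume $k\geq2$.

\smallskip

\emph{Step 1: if $T_N(y)=\rho(y)$, then $N$ is a multiple of an element
of~$\roots$.} Otherwise there is $w_0\perp N$ with $\scal{q,w_0}\neq0$ for all
$q\in\roots$. The vectors in a small ball around $w_0$ are pairwise compatible,
and $\scal{\cdot,N}$ takes both signs on this ball. By
Lemma~\ref{L:monotone}, $u_w$ is bounded near $t^*$ for all $w$ in the ball,
and hence for all $w$ by linearity.

Since $N$ has at least two non-zero coordinates, for each $i$ there is $j\neq
i$ with $N_j\neq0$. Points near $t^*$ are joined to a compact subset of the
domain by segments parallel to $\eps_j$. Integrating \eqref{E:transport} along
them, we see that $h_i$ is bounded near $t^*$. So $t^*$ is regular, a
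contradiction.

\smallskip

\emph{Step 2: some chart has a flat piece of boundary without regular points.}
By Step~1, finitely many of the closed sets $\{T_N=\rho\}$ cover $L$. One of
them has an interior point $y$. Fix the corresponding $N$, and put $T=\rho(y)$.
In the chart centered at $y$, near the origin, the function $\rho=T_N$ is
$1$-Lipschitz and decreases at unit rate in the direction $N$. Its gradient is
therefore $-N$ almost everywhere, so $T_N(t)=T-\scal{t,N}$ for small $t$.
Flowing in the direction $N$, we obtain for some $\delta>0$ a principal chart
on the cylinder
\[
O=\{t+sN:\ t\perp N,\ |t|<\delta,\ 0<s<T\}.
\]
No point of the top face $\{s=T,\ |t|<\delta\}$ is regular, because the
integral curves end there.

\smallskip

\emph{Step 3: the top face contains a regular point.} As $N$ is a multiple of
some $\eps_i$ or $\eps_i\pm\eps_j$, there is $w\perp N$ with at most one
vanishing coordinate. Every vector close to $w$ is compatible with $w$, so
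$u_w$ is bounded near the point $TN$ by Lemma~\ref{L:monotone}. Fix $\tau_0>0$
small. By \eqref{E:energy},
\[
\int_{-\tau_0}^{\tau_0}\sum_iw_i^2\,h_i^2(sN+\tau w)\,d\tau
\leq u_w(sN+\tau_0w)-u_w(sN-\tau_0w),
\]
and the right hand side is bounded as $s\to T$. Hence we can choose
$\tau(s)\in[-\tau_0,\tau_0]$ so that all $h_i$ with $w_i\neq0$ remain bounded
at the points $sN+\tau(s)w$. These points accumulate at a point of the top
face, which is regular by ($*$). This contradicts Step~2.
\end{proof}

\section{The case of codimension \texorpdfstring{$n$}{n}}\label{borderline}

This section is devoted to the following statement.

\begin{prop}\label{P:gap}
If $p=n$ and $f$ is not totally geodesic, then no point has rank~$n-2$.
\end{prop}

We work on $P=P_{n-2}$, with the triples labelled by $3,\ldots,n$. For $n=2$,
this is just $\sphere^2$. Let $E\subset T\sphere^n$ be the orthogonal
complement of $e_3,\ldots,e_n$, and let $E'\subset\nu$ be that of
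$\xi_3,\ldots,\xi_n$. Since $p=n$, both are smooth bundles of rank two over
$P$, and $\alpha(E,E)\subset E'$. Being the common kernel of the closed forms
$\theta_3,\ldots,\theta_n$, the bundle $E$ is tangent to a foliation of $P$ by
surfaces. The points of rank $n-2$ form the closed set
\[
Z=\{y\in P:\ \alpha|_{E_y\times E_y}=0\},
\]
on which $E=\ker\alpha$.

Suppose $Z$ is not empty. Let $L$ be a leaf of $E$ that meets $Z$, with its
manifold topology, and let $Z_0$ be a connected component of $Z\cap L$. We will
show that $Z_0$ is compact, and then that it is open in~$L$.

\subsection{Compactness}
The leaf $L$ need not be closed in $P$. The following lemma deals with this
difficulty.

\begin{lem}\label{L:exact}
Let $K\subset\sphere^2$ be compact, and let $\eta$ be a smooth closed $1$-form,
defined near $K$, that vanishes at every point of $K$. Then $\eta$ is exact on
a neighborhood of~$K$.
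\end{lem}

\begin{proof}
Multiplying by a cut-off function, we get a smooth form $\tilde\eta$ on
$\sphere^2$ that equals $\eta$ near $K$. The support of $d\tilde\eta$ is
compact and disjoint from $K$, so it meets only finitely many components
$U_1,\ldots,U_l$ of $\sphere^2\setminus K$.

Since $\tilde\eta$ vanishes on $\partial U_j$, the form that equals
$\tilde\eta$ on $U_j$ and zero elsewhere is Lipschitz. Its differential
vanishes almost everywhere outside $U_j$, so Stokes' theorem on $\sphere^2$
gives $\int_{U_j}d\tilde\eta=0$. As $U_j$ is connected, we have
$d\tilde\eta=d\eta_j$ on $U_j$ for some $\eta_j$ with compact support in
$U_j$. Now $\tilde\eta-\sum\eta_j$ is closed on $\sphere^2$, hence exact, and
it equals $\eta$ near~$K$.
\end{proof}

\begin{lem}\label{L:compact}
The set $Z_0$ is compact, and the vectors $e_i$, $a_i$, $i\geq3$, are constant
on it.
\end{lem}

\begin{proof}
There is nothing to prove for $n=2$, so let $n\geq3$. By Sard's theorem, a
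smooth function is constant on any connected set of critical points. By
Lemma~\ref{L:structure}(c), this applies to $Z_0$ and the coordinates of
$e_i|_L$ and $a_i|_L$. In particular $h_i=\scal{a_i,x}$ is bounded on $Z_0$, so
the closure $K$ of $Z_0$ in $P$ is a compact connected subset of~$Z$.

The $e_i$ are constant on $K$, so $\pi$ is injective on $K$, and hence on a
neighborhood of $K$. We identify this neighborhood with its image in
$\sphere^n$. Then $K$ lies in the great $2$-sphere $\Sigma$ orthogonal to these
constant vectors, and $E=T\Sigma$ at the points of $K$. Thus the pull-back of
$\theta_i$ to $\Sigma$ vanishes on $K$, and it is exact near $K$ by
Lemma~\ref{L:exact}. Passing to a tubular neighborhood, we get $\theta_i=dt_i$
on a neighborhood of $K$ in~$P$.

By Sard's theorem for $t_i|_\Sigma$, each $t_i$ is constant on $K$. So $K$ lies
in one component of a level set of $(t_3,\ldots,t_n)$. This component is an
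embedded integral surface of $E$, and hence an open subset of $L$. Therefore
$K$ is compact and connected in the topology of $L$, and $K=Z_0$.
\end{proof}

\subsection{An area preserving flow}
An \emph{adapted frame} at a point of $L\setminus Z$ consists of orthonormal
bases $e_1,e_2$ of $E$ and $\xi_1,\xi_2$ of $E'$ such that
\[
\alpha(e_1,e_2)=0,\qquad\alpha(e_i,e_i)=\lambda_i\xi_i,\qquad\lambda_i\in\RR.
\]
At least one $\lambda_i$ is non-zero. As $E$ and $E'$ have rank two, the
corresponding principal triple determines the frame up to order and signs. By
subsection~\ref{triples}, the frame extends smoothly to nearby points. So the
adapted frames form a finite covering $\tilde L\to L\setminus Z$. On $\tilde L$
let $e^1,e^2$ be the coframe dual to $e_1,e_2$, and put
\[
\theta_i=\lambda_ie^i,\qquad Y=\lambda_2e_1+\lambda_1e_2.
\]

\begin{lem}\label{L:flow}
The flow of $Y$ preserves area. Moreover, there is a smooth function $\beta$ on
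$\tilde L$ such that $Y(\beta)\leq-\frac12$ over a neighborhood of $Z\cap L$
in~$L$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:structure}(a), $d\theta_i=0$ where $\lambda_i\neq0$. This also
holds in the interior of $\{\lambda_i=0\}$, and hence everywhere by continuity.
So $\iota_Y(e^1\wedge e^2)=\theta_2-\theta_1$ is closed, which is the first
claim.

Put $\omega=\scal{\nabla e_1,e_2}$ and $\psi=\scal{\nabla\xi_1,\xi_2}$. Where
$\lambda_1\neq0$, the same lemma gives
\[
\omega=\scal{c_1,\xi_2}\,\theta_2-\scal{b_1,e_2}\,\theta_1,\qquad
\psi=\scal{b_1,e_2}\,\theta_2-\scal{c_1,\xi_2}\,\theta_1.
\]
Thus $\omega+\psi$ is a multiple of $\theta_2-\theta_1$, and by symmetry this
is also true where $\lambda_2\neq0$. Since $\theta_2-\theta_1$ has no zeros on
$\tilde L$, there is a smooth function $\beta$ with
\begin{equation}\label{E:beta}
\omega+\psi=\beta\,(\theta_2-\theta_1).
\end{equation}

Write $d\omega=-\kappa\,e^1\wedge e^2$ and $d\psi=-\kappa'\,e^1\wedge e^2$.
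Here $\kappa$ is the Gauss curvature of $L$, and $|\kappa'|$ is the absolute
value of the curvature of the connection induced on $E'|_L$. Both $\kappa$ and
$|\kappa'|$ are continuous functions on all of~$L$. At points of $Z$ we have
$\nabla_ve_i=0$ and $\nabla_v\xi_i=0$ for $v\in E$ and $i\geq3$. Hence the
second fundamental forms of the subbundles $E|_L$ and $E'|_L$ vanish there, and
their curvatures are those of $T\sphere^n$ and $\nu$. That is, $\kappa=1$ and
$|\kappa'|=0$ on $Z\cap L$.

Finally, differentiating \eqref{E:beta} and evaluating on $(e_1,e_2)$ gives
$Y(\beta)=-\kappa-\kappa'$.
\end{proof}

The next proof is a variant of the argument for Poincar\'e's recurrence
theorem.

\begin{lem}\label{L:open}
The set $Z_0$ is open in $L$.
\end{lem}

\begin{proof}
A compact component of a locally compact Hausdorff space has arbitrarily small
neighborhoods that are compact and open. Applying this to $Z_0\subset Z\cap L$,
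we find a relatively compact open set $W\subset L$, containing $Z_0$, such that
$\partial W\cap Z=\emptyset$ and $Y(\beta)\leq-\frac12$ over $W\setminus Z$.
The preimage $\tilde W\subset\tilde L$ of $W\setminus Z$ has finite area. Let
$M\geq0$ be a bound for $|\beta|$ over the compact, possibly empty, set
$\partial W$.

The length of $Y$ is the norm of the smooth tensor $\alpha|_{E\times E}$. Hence
$|Y|\leq C\dist(\cdot,Z\cap W)$ over $W$, for some constant $C$. Along an orbit
in $\tilde W$, this distance therefore changes at most by a factor $e^{C|t|}$
in time $t$. Consequently an orbit can be continued as long as it does not
reach $\partial W$. Moreover, an orbit that starts close enough to $Z_0$ stays
in $\tilde W$ for $|t|\leq2M+1$.

Suppose that $Z_0$ is not open. Since $L$ is locally connected, there are
points of $L\setminus Z$ arbitrarily close to $Z_0$. So there is a non-empty
open set of points whose orbits stay in $\tilde W$ for $|t|\leq2M+1$. Such an
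orbit cannot reach $\partial W$ both in the past and in the future, as $\beta$
would drop by more than $2M$ in between. Hence a set of positive area has its
entire forward orbit, or its entire backward orbit, in~$\tilde W$.

The two cases are symmetric, so consider the first. Choose a subset $A$ of
positive area on which $\beta$ varies by less than $\frac12$. If $\phi_t$
denotes the flow, then $\phi_j(A)\cap A=\emptyset$ for all integers $j\geq1$.
Thus $A,\phi_1(A),\phi_2(A),\ldots$ are pairwise disjoint subsets of $\tilde W$
with the same positive area, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:gap}]
If $Z$ is not empty, then $Z_0$ is compact and open in $L$, and so $L=Z_0$. For
$n=2$ this means that $\alpha$ vanishes identically, contrary to the
assumption. For $n\geq3$, Lemma~\ref{L:compact} shows that $\pi$ maps the
closed surface $L$ by a local diffeomorphism into a great $2$-sphere, and hence
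onto it. The linear function $\scal{a_3,\cdot}=h_3$ is then positive on that
sphere, a contradiction.
\end{proof}

\section{Conclusion of the proofs}\label{end}

\begin{proof}[Proof of the Main Theorem]
Suppose that $f$ is not totally geodesic. By Propositions~\ref{P:top}
and~\ref{P:descent}, there are points of each of the ranks $n,n-1,\ldots,0$.
This is~(b). Since the rank is at most $p$, we have $p\geq n$, and
Proposition~\ref{P:gap} excludes $p=n$. This is~(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:complete}]
The universal cover $\tilde M$ is a round sphere of curvature~$c$. If $c<1$,
regard $\sphere^{2n}$ as a small hypersphere in the $(2n+1)$-sphere of
curvature $c$. The resulting immersion of $\tilde M$ has flat normal bundle,
and its second fundamental form vanishes nowhere. After rescaling, this
contradicts part~(b) of the Main Theorem. Hence $c=1$, and by part~(a),
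$\tilde M$ is mapped isometrically onto a great sphere. In particular,
$\tilde M=M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cones}]
The submanifold has dimension $n=d-1\geq2$, constant curvature one, and flat
normal bundle in $\sphere^{2n}$. By Corollary~\ref{C:complete}, it is a great
sphere.
\end{proof}

\end{document}
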